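\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\Sz}{{\operatorname{Sz}}}
\newcommand\oh[1]{{{\bf O}_{#1}}}
\newcommand\Oh[1]{{{\bf O}^{#1}}}
\let\la=\lambda
\let\eps=\epsilon
\let\wt=\widetilde

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
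\newtheorem*{teoA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Prime divisors of character degrees in arbitrary blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be any $p$-block of a finite group $G$ and let $q\ne p$ be a prime.
We prove that if $q$ divides the order of an automiser in the fusion system of
$B$, for example the inertial index, then $q$ divides the degree of an
irreducible character in $B$, provided that $q>250$ or that $G$ is
$q$-solvable. It follows that a coprime group of automorphisms which fixes
every irreducible character of a block centralises a defect group.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$ and let $q\neq p$ be a prime. We
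say that $B$ \emph{has $q'$-degrees} if $q$ divides the degree of no character
in $\Irr(B)$. The It\^o--Michler theorem explains what this condition means when
it is imposed on all blocks at once. Giannelli, Malle and Vallejo \cite{GMV}
asked what it means for the principal block, and showed that for $q=2$ it says
that $G/\oh{p'}(G)$ has odd order, unless $p=7$ and $M_{22}$ is a composition
factor. Principal blocks were studied further in \cite{MN,LWWZ,MS}. In
particular, Moret\'o and Schaeffer Fry \cite{MS} proved that, apart from five
sporadic exceptions, a Sylow $p$-subgroup normalises a Sylow $q$-subgroup when
the principal $p$-block has $q'$-degrees.

Much less is known about other blocks. If $B$ has $q'$-degrees, then a defect
group normalises a Sylow $q$-subgroup when $G$ is $\{p,q\}$-separable, by
Navarro and Wolf \cite{NW}, and more generally when $G$ is $p$-solvable, by
Mart\'inez \cite{Ma}. Blocks of symmetric groups are treated in \cite{GMe,Gu}
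when $2\in\{p,q\}$. The problem for arbitrary groups is left open in \cite{Ma}.
The conclusion of Navarro and Wolf cannot be the general answer, for any $q$.
Indeed, if $p$ and some other odd prime divide $q^f+1$, and $p$ is odd, then
$\SL_2(q^f)$ has a $p$-block of positive defect all of whose characters have
degree $q^f-1$, while $p$ does not divide the order of a Borel subgroup.

We show that what the degrees do control is the fusion system. We say that $B$
\emph{has $q'$-automisers} if $N_G(R,f)/C_G(R)$ has order prime to $q$ for every
$B$-subpair $(R,f)$. For the principal block of a $p$-solvable group this means
that $q$ does not divide $|G:\oh{p'}(G)|$, which is the condition in \cite{GMV}.

\begin{teoA}
 Let $p$ and $q$ be distinct primes and let $B$ be a $p$-block of a finite group
 $G$. Assume that $q>250$ or that $G$ is $q$-solvable. If $B$ has $q'$-degrees,
 then $B$ has $q'$-automisers. In particular, $q$ does not divide the inertial
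 index of $B$.
\end{teoA}

There is no restriction on $p$ or on the block, and for $q>250$ there is none on
the group. For $q=p$ the same implication follows from Brauer's height zero
conjecture, proved in \cite{MNST}. Some restriction on $q$ is necessary: the
principal $2$-block of $\PSL_2(11)$ has degrees $1,5,5,11$ and inertial
index~$3$. The bound $250$ comes from our methods, and we do not determine the
exceptions for smaller $q$. In particular, for $q=2$ we only cover solvable
groups.

Watanabe \cite{Wa} proved that a coprime group of automorphisms which stabilises
a block and centralises a defect group fixes all its characters. Navarro
\cite{Na04} derived the converse from the Alperin--McKay conjecture, and \cite{MS}
contains an unconditional result for principal blocks. Theorem~A gives the
converse for all blocks.

\begin{corB}
 Let a finite group $A$ act coprimely on $G$, and let $B$ be an $A$-invariant
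 block of $G$. Then $A$ fixes every character in $\Irr(B)$ if, and only if, $A$
 centralises a defect group of $B$.
\end{corB}

Theorem~A depends on the classification of finite simple groups, in particular
through the following statement.

\begin{teoC}
 Let $L$ be a quasi-simple group and let $q$ be a prime.
 \begin{enumerate}
  \item[(a)] Suppose that $q>250$ divides $|L/Z(L)|$, and that $L/Z(L)$ is not
   $\PSL_2(q^f)$. Then every character of $Z(L)$ lies under an irreducible
   character of $L$ of degree divisible by $q$.
  \item[(b)] Suppose that $q>250$ or $q\nmid|L|$. Let $p\ne q$ be a prime with
   $\oh p(L)=1$, let $b$ be a non-nilpotent $p$-block of $L$, and let
   $\Inn(L)\le A\le\Aut(L)$ stabilise $b$. Assume that $\theta(1)|A:A_\theta|$
   is prime to $q$ for all $\theta\in\Irr(b)$. Then every $q$-element of $A$
   stabilising a $b$-subpair $(R,f)$ centralises $R$. Moreover, the image of
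   $\Oh{q'}(A)$ in $\Out(L)$ is a $p'$-group.
 \end{enumerate}
\end{teoC}

Section~2 deduces Theorem~A and Corollary~B from Theorem~C. Section~3 proves
Theorem~C for alternating groups and their covers, and Section~4 treats the
remaining groups. In Section~4 we develop the idea, used for principal blocks in
\cite{GMV,MN,MS}, of testing degrees on the Lusztig series attached to
$p$-elements of the dual group.

Our notation for characters is that of \cite{Is}. For blocks and their local
structure we use \cite{Na98,Li}, and for groups of Lie type \cite{CE04,GM}.
Blocks are always $p$-blocks.

\section{A reduction to quasi-simple groups}

Throughout this section we assume Theorem~C.

Call a finite group \emph{thin} if it has a complex twisted group algebra all of
whose simple modules have dimension prime to $q$. By Clifford theory, subnormal
subgroups of thin groups are thin. Also, if $N\unlhd G$, $\theta\in\Irr(N)$ and
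all characters in $\Irr(G|\theta)$ have $q'$-degree, then $|G:G_\theta|$ is prime
to $q$ and $G_\theta/N$ is thin. By Theorem~C(a), $\fA_m$ is not thin if
$m\ge q>250$.

We begin with three lemmas on permutation groups.

\begin{lem}\label{lem:perm}
 Let $H$ be a permutation group of order divisible by $q$, all of whose proper
 normal subgroups have order prime to $q$. Assume that $q\ge5$, or that $q=3$ and
 $H$ is $3$-solvable.
 \begin{enumerate}
  \item[(a)] Some colouring of the points with three colours has an $H$-orbit of
   length divisible by $q$.
  \item[(b)] If $q\ge5$ and every subset has an $H$-orbit of $q'$-length, then
   $H\cong\fA_n$ with $n\ge2q-1$, acting naturally on each non-trivial orbit.
 \end{enumerate}
\end{lem}

\begin{proof}
We may assume that every subset has an orbit of $q'$-length. Take a non-trivial
orbit and a system of $n>1$ blocks in it on which $H$ induces a primitive group
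$\bar H$. Then $q$ divides $|\bar H|$. The primitive groups with these properties
are listed in \cite[Thm.~2]{GLPST}. Under our assumptions, either $\bar H=\fA_n$
with $n\equiv-1\pmod q$ and $n\ge2q-1$, or $q=3$ and
$\bar H=\mathrm{A\Gamma L}_1(8)$. In the first case a colouring of the blocks with
classes of sizes $1,q-1,n-q$ has an orbit of length $q\binom nq$. In the second,
one with classes of sizes $1,2,5$ has trivial stabiliser. This proves (a).

If the blocks had two or more points, then such a colouring could be encoded by a
subset meeting the blocks in $0$, $1$ or $2$ points. So the blocks are points. In
(b), the kernel on every non-trivial orbit is therefore the unique maximal normal
subgroup of $H$, which must be trivial.
\end{proof}

For $m\le n$ we regard $\fA_m$ as the subgroup of $\fA_n$ moving only the first
$m$ points.

\begin{lem}\label{lem:H1}
 Let $A$ be a finite abelian group, let $8\le m\le n$, and let $U$ be a section
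 of the permutation $\fA_m$-module $A^n$. Then $H^1(\fA_{m-2},U)=0$.
\end{lem}

\begin{proof}
For a submodule $X$ put $A_X=\{a\mid a(e_1-e_2)\in X\}$. Let $v\in X$ and let
$i,j,k,l,k',l'\le m$ be distinct. Applying $1-(ij)(kl)$ and then $1-(ik'l')$ to
$v$ shows that $v_i-v_j\in A_X$. Hence
$$X=\{v\in X\mid v_1=\dots=v_{m-2}=v_m\}\oplus
  \bigoplus_{i\le m-2}A_X(e_i-e_{m-1}).$$
This decomposition is compatible with inclusions of submodules. So as an
$\fA_{m-2}$-module, $U$ is the direct sum of a trivial module and one induced
from a trivial $\fA_{m-3}$-module. Both groups are perfect, and Shapiro's lemma
applies.
\end{proof}

\begin{lem}\label{lem:wreath}
 Let $q>250$ and $n\ge2q-1$, let $S$ be solvable of derived length at most $4$,
 and let $X\le S^n\rtimes\fA_n$.
 \begin{enumerate}
  \item[(a)] If $X$ maps onto $\fA_n$, then an $S^n$-conjugate of $X$ contains
   $\fA_{n-8}$.
  \item[(b)] If $X$ contains $\fA_m$ with $m\ge2n/3$, and $X_1\unlhd X$ lies in
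   $S^n$, then $X/X_1$ is not thin.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $S_i$ be the $i$th derived subgroup of $S$, and put $A_i=S_i/S_{i+1}$.

(a) Suppose that $X\cap(S_i^n\rtimes\fA_m)$ maps onto $\fA_m$. Its image in
$A_i^n\rtimes\fA_m$ defines a $1$-cocycle with values in a quotient of $A_i^n$,
and this is a coboundary on $\fA_{m-2}$ by Lemma~\ref{lem:H1}. So after
conjugation by an element of $S_i^n$, the group
$X\cap(S_{i+1}^n\rtimes\fA_{m-2})$ maps onto $\fA_{m-2}$. Repeat this four times.

(b) Fix a twisted group algebra of $X/X_1$. By characters of subgroups we mean
irreducible characters of its corresponding subalgebras. Put
$N_i=(X\cap S_i^n)X_1/X_1$. Suppose that a character of $N_{i+1}$ is fixed by
$\fA_{l}$, where $m-6\le l\le m$. The characters of $N_i$ above it form a single
orbit under multiplication by the dual group of $N_i/N_{i+1}$. So they form an
$\fA_l$-equivariant torsor under a section of $\Irr(A_i)^n$, and one of them is
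fixed by $\fA_{l-2}$, by Lemma~\ref{lem:H1}. Starting from $N_4=1$, we find a
character $\psi$ of $N_0$ fixed by $\fA_{m-8}$.

If the given algebra had only $q'$-degrees, then the image of $X_\psi$ in $\fA_n$
would be thin. This image contains $\fA_{m-8}$, with $m-8>n/2$. So it has a
normal alternating subgroup of degree at least $m-8\ge q$, a contradiction.
\end{proof}

The next two propositions deal with the two parts of the generalised Fitting
subgroup. In both we assume that $q>250$ or that $G$ is $q$-solvable.

\begin{prop}\label{prop:comp}
 Let $M$ be the product of a conjugacy class of components $L_1,\dots,L_t$ of
 $G$, and let $C=C_G(M)$. Let $\xi\in\Irr(C)$, and let $\cS_i\subseteq\Irr(L_i)$
 be sets permuted by $G$ such that every product $\chi=\theta_1\cdots\theta_t\xi$
 with $\theta_i\in\cS_i$ is a character of $MC$. Assume that $N_G(L_i)$ has at
 least two orbits on $\cS_i$, and at least three if $q=3$. Let
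 $MC\le O\unlhd G$, where $O$ fixes all these $\chi$. If $|G:G_\chi|$ is always
 prime to $q$ and $G_\chi/O$ is always thin, then $\Oh{q'}(G)$ normalises every
 $L_i$.
\end{prop}

\begin{proof}
Note that $q$ is odd, as $G$ is not solvable, and that $O$ normalises every
$L_i$. Suppose that the claim is false. Since $T=G_\xi$ has $q'$-index, the group
it induces on the components has order divisible by $q$. Let $H$ be a minimal
subnormal subgroup of that group with order divisible by $q$. Colour $L_i$
according to the $G$-orbit of $\theta_i$. Then $T$, and hence $H$, has orbits of
$q'$-length on the colourings with two colours, and with three if $q=3$. By
Lemma~\ref{lem:perm}, $H\cong\fA_n$ with $n\ge2q-1$, acting naturally on each
non-trivial orbit. In particular $q>250$.

Let $X$ be the perfect residual of the preimage of $H$ in $T/MC$. The group
$\Out(L_i)$ is solvable of derived length at most $4$. So $X$ acts by inner
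automorphisms on the components which it normalises, and embeds in
$S^n\rtimes\fA_n$ with $S$ a direct power of $\Out(L_1)$. By
Lemma~\ref{lem:wreath}(a) we may assume that $X$ contains $\fA_{n-8}$. The
stabiliser of a component in this subgroup induces inner automorphisms on it.
Hence we can choose the $\theta_i$ so that $\fA_{n-8}$ fixes $\chi$. Now $X_\chi$
is subnormal in $G_\chi/MC$, so its image in $G_\chi/O$ is thin. This contradicts
Lemma~\ref{lem:wreath}(b).
\end{proof}

\begin{prop}\label{prop:constr}
 Let $Z\unlhd G$, and let $\la\in\Irr(Z)$ be $G$-invariant and extendible to the
 preimage of a Sylow $p$-subgroup of $G/Z$. Assume that $\oh p(G/Z)$ contains its
 centraliser in $G/Z$, and that $\chi(1)/\la(1)$ is prime to $q$ for all
 $\chi\in\Irr(G|\la)$. Then $q$ does not divide $|G:Z|$.
\end{prop}

\begin{proof}
Take a counterexample with $|G:Z|$ minimal. Passing to an isomorphic character
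triple, we may assume that $Z$ is a central $p'$-subgroup. Put $V=\oh p(G)$. The
hypotheses pass to normal subgroups containing $VZ$. So there is a unique maximal
normal subgroup $J$ containing $VZ$, the index $|J:Z|$ is prime to $q$, and $q$
divides the order of the simple group $S=G/J$.

\smallskip\noindent\emph{Step 1: $V$ is an elementary abelian Sylow $p$-subgroup
of $J$, and $S$ is non-abelian.}
Let $P$ be a Sylow $p$-subgroup of $J$. By the strong form of the McKay theorem
\cite{CS,Ro}, there is an $N_G(P)$-equivariant bijection
$\Irr_{p'}(J)\to\Irr_{p'}(N_J(P))$ under which corresponding characters lie over
the same character of $Z$ and give isomorphic character triples in their inertia
groups. As $|J:Z|$ is prime to $q$, all characters of $N_G(P)/\Phi(P)$ over $\la$
have $q'$-degree. The centraliser of $P/\Phi(P)$ is a $p$-group modulo $Z$,
because $V\le P$. So this group is again a counterexample, and $V=P$ is
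elementary abelian.

Thus $H=G/VZ$ acts faithfully on $V$, and $K=J/VZ$ is a $\{p,q\}'$-group. If
$|S|=q$, then $G$ is $p$-solvable and its blocks over $\la$ have defect group
$V$. By \cite[Thm.~B]{Ma}, $V$ normalises, and hence centralises, a Sylow
$q$-subgroup. This is absurd. So $S$ is non-abelian, $q>250$, and $H$ is perfect,
with all proper normal subgroups inside $K$.

Put $U=\Irr(V)$. For every $\mu\in U$, the stabiliser $H_\mu$ is thin and
contains a Sylow $q$-subgroup of $H$. Therefore, for a Sylow $q$-subgroup $Q$ and
every $H$-section $U_0$ of $U$,
\begin{equation}\label{eq:count}
 |U_0|\le|H:N_H(Q)|\,|C_{U_0}(Q)|.
\end{equation}

\smallskip\noindent\emph{Step 2: $K$ is not central in $H$, and $U$ is
irreducible.}
Otherwise suppose first that $H$ is quasi-simple. As it is thin, Theorem~C(a)
gives $S=\PSL_2(k)$ with $k$ a power of $q$. Let $U_0$ be a non-trivial
composition factor of $U$. Two Sylow $q$-subgroups generate $H$, so
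$|C_{U_0}(Q)|\le|U_0|^{1/2}$. Then \eqref{eq:count} gives
$2^{(k-1)/2}\le|U_0|\le(k+1)^2$, which is false. So $K$ is not central.

Choose a chief factor $V/V_1$ of $G$ on which $K$ acts non-trivially. Its
centraliser in $G/V_1$ is $V/V_1\times Z_1$, with $Z_1$ a $p'$-group containing
$Z$. Any character of $Z_1$ over $\la$, together with its inertia group in
$G/V_1$, is a counterexample. Hence $V_1=1$.

\smallskip\noindent\emph{Step 3: $U$ is primitive.}
Suppose that $H$ permutes the summands of $U=U_1\oplus\dots\oplus U_n$
primitively, with $n>1$. Considering supports of vectors,
Lemma~\ref{lem:perm}(b) shows that $H$ induces $\fA_n$, with $n\ge2q-1$. The
kernel is $K$. By Lemma~\ref{lem:perm}(a), the group $H_1$ induced on $U_1$ by
its stabiliser is transitive on the non-zero vectors. By Hering's classification
of transitive linear groups (see \cite[Appendix~1]{Lie}), $\fA_{n-1}$ is not a
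composition factor of $H_1$. So $H_1$ is an image of $K$, and is a
$\{p,q\}'$-group. The same classification now shows that $H_1$ is semilinear of
dimension one, or $|U_1|=p^2$, or $H_1$ is solvable and $|U_1|=81$. In all these
cases the stabiliser $S_1$ of a non-zero vector $\mu_1$ is metabelian.

An element of order $q$ in $H$ which maps to a $q$-cycle acts trivially on the
summands that it stabilises. Let $m\le n$ be maximal with $m\equiv1\pmod{q-1}$,
so that $m\ge2n/3$. Choose such elements whose supports form a chain covering the
first $m$ summands, with consecutive supports sharing one summand. Use them to
identify these summands with $U_1$, and use any elements of $H$ for the others.
Then $H\le H_1^n\rtimes\fA_n$, and the chosen elements generate $\fA_m$. The
stabiliser of $(\mu_1,\dots,\mu_1)$ is thin, lies in $S_1^n\rtimes\fA_n$ and
contains $\fA_m$. This contradicts Lemma~\ref{lem:wreath}(b).

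\smallskip\noindent\emph{Step 4: the contradiction.}
Abelian normal subgroups of $H$ are now cyclic, and hence central. Suppose that
$H$ has a component. It lies in $K$, since $H$ is not quasi-simple. Apply
Proposition~\ref{prop:comp} to $G/V$, with $O=MC$, taking for $\cS_i$ all
characters over a fixed character of $Z(G/V)$ extending $\la$. The stabiliser of
a component is not transitive on such a set, by the extension of the
Howlett--Isaacs theorem in \cite{NR}. So $H=\Oh{q'}(H)$ normalises its
components. Being perfect, it induces inner automorphisms on them, and so has a
non-trivial $q'$-quotient. This is false.

Thus $F=F(H)$ contains its centraliser. By P.~Hall's theorem on groups whose
characteristic abelian subgroups are cyclic, $F/Z(H)$ is a product of symplectic
spaces of orders $\ell^{2m_\ell}$, on which $H/F$ acts faithfully. With
$d=\prod\ell^{m_\ell}$ we get
$$|H:Z(H)|\le\prod\ell^{2m_\ell^2+3m_\ell}\le d^{\,2\log_2d+3}.$$
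Moreover $|U|\ge3^d$, since $U$ has dimension divisible by $d$ over the field
generated by $Z(H)\ne1$. Let $x\in Q$ have order $q$. For some $\ell$ the group
$[\oh\ell(H),x]$ is extraspecial, of order $\ell e^2$ say. By
\cite[V.17.13]{Hu}, $e\equiv\pm1\pmod q$, and on an absolutely irreducible
constituent of $U$ for $[\oh\ell(H),x]\langle x\rangle$ each eigenvalue of $x$
has multiplicity at most $(e+q-1)/q\le e/2$. Hence $d\ge q-1\ge250$ and
$|C_U(x)|\le|U|^{1/2}$. Now \eqref{eq:count} gives
$3^{d/2}\le d^{\,2\log_2d+3}$, which fails for $d\ge250$.
\end{proof}

We shall use Dade's theory of block extensions \cite{Da}, see also \cite{Mu}. To
a $G$-invariant block $c$ of $J\unlhd G$ it attaches a normal subgroup
$G[c]\ge J$ with the following properties. The group $G[c]$ fixes all characters
of $c$. Each of its blocks covering $c$ is covered by a unique block of $G$.
There is a twisted group algebra of $G[c]/J$ in characteristic $p$ such that, for
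$J\le O\unlhd G[c]$, the blocks of $O$ covering $c$ correspond to the blocks of
the subalgebra belonging to $O/J$, compatibly with covering. If $O/J$ is a
$p'$-group, then each such block has exactly one character above each character
of $c$.

\begin{proof}[Proof of Theorem A]
Take a counterexample with $|G:\oh{p'}(Z(G))|$ minimal. The Fong--Reynolds and
K\"ulshammer--Puig reductions \cite[Thms.~6.8.3 and 8.12.1]{Li} preserve the
fusion system and $q$-solvability, and they divide all character degrees by a
common integer. So for each $N\unlhd G$ the block $B$ covers a single block of
$N$, and if that block is nilpotent then $N\le Z(G)\oh p(G)$. In particular
$Z=\oh{p'}(G)$ is central, and the blocks $b_i$ of the components $L_i$ lying
under $B$ are not nilpotent. Put $E=E(G)$, $V=\oh p(G)$ and $K=\Oh{q'}(G)$. Let
$\cS_i$ be the set of characters of $b_i$ trivial on $\oh p(L_i)$. It is the set
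of characters of a non-nilpotent block $\bar b_i$ of $\bar L_i=L_i/\oh p(L_i)$.

\smallskip\noindent\emph{Step 1: $K$ normalises every component.}
A block in which all degrees are equal is nilpotent \cite{OT}, so $\cS_i$
contains two different degrees. If $q=3$, then $L_i/Z(L_i)$ is a Suzuki group,
and the character tables of $\Sz(k)$ and $2.\Sz(8)$ show that $\cS_i$ contains
three different degrees.

Let $M$ be the product of a class of components, let $C=C_G(M)$, and let $c$ be
the block of $MC$ under $B$. Since $G[c]$ fixes all characters of $c$, it
normalises the components in $M$. So $G[c]/MC$ is solvable. Put
$O/MC=\oh{p'}(G[c]/MC)$. The block $c'$ of $O$ under $B$ is $G$-invariant. By
Fong's theorem \cite[Thm.~10.20]{Na98}, applied to Dade's twisted group algebra,
it is covered by only one block of $G[c]$, and hence by only one block of $G$.
For $\chi\in\Irr(c)$, let $\chi'$ be the character of $c'$ above it. Then
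$G_\chi=G_{\chi'}$ and $\Irr(G|\chi')\subseteq\Irr(B)$. Thus
Proposition~\ref{prop:comp} applies, with any $\xi\in\Irr(C)$ under $B$ which is
trivial on $\oh p(M)$.

\smallskip\noindent\emph{Step 2: $K$ centralises $V$.}
By Step~1 and Clifford theory, the image of $KL_i$ in $\Aut(\bar L_i)$ and the
block $\bar b_i$ satisfy the hypotheses of Theorem~C(b). So $G_1=KEVZ$ induces a
$p'$-group of outer automorphisms on $E$. Every character of $\oh p(L_i)$ lies
under $B$, so $K$ has orbits of $q'$-length on these characters. By the known
Schur multipliers, the group which $K$ induces on $\oh p(L_i)$ has a normal Sylow
$q$-subgroup. Hence $K$, and with it $G_1$, centralises $\oh p(E)$.

Now let $C=C_{G_1}(V)$. As $C\cap C_G(E)=Z\times Z(V)$, the group $C/EZ(V)$ is a
$p'$-group. So $C/E$ has a normal $p$-complement $C_0/E$, and
$C_0\cap V=\oh p(E)$. Let $B_1$ be the block of $G_1$ under $B$. It has
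$q'$-degrees, and it is the only block covering its block of $C$. Choose
$\theta\in\Irr(C_0)$ under $B_1$ and trivial on $\oh p(E)$. Since $C/C_0$ is a
$p$-group, $\Irr(G_1|\theta)\subseteq\Irr(B_1)$. So the inertia group $T$ of
$\theta$ in $G_1$ has $q'$-index, and clearly $V\le T$.

A Sylow $p$-subgroup of $T/C_0$ is the image of a $p$-subgroup $P$ of
$C_{G_1}(E)$. We have $[C_0,P]\le C_0\cap C_G(E)=Z\times\oh p(E)$. As $Z$ is a
central $p'$-group, $P$ centralises $C_0/\oh p(E)$. Also
$P\cap C_0\le\oh p(E)$, so $\theta$ extends to $C_0P$. Finally, the centraliser
of $V/\oh p(E)$ in $T/C_0$ is a $p$-group, because $T$ centralises $\oh p(E)$.
Proposition~\ref{prop:constr} now shows that $|T:C_0|$ is prime to $q$. Hence
$K\le C$.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $x$ be a $q$-element stabilising a $B$-subpair $(R,f)$. We must show that
$[R,x]=1$. As $V$ is normal in the fusion system of $B$, we may assume that
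$V\le R$. Put $R_1=R\cap E$. Then
$$[R,x]\le R\cap K\le R\cap C\le R_1V.$$
By Step~2 and coprime action, it suffices to show that $x$ centralises the image
$\bar R_1$ of $R_1$ in $E/\oh p(E)$.

The $B$-subpair on $R_1$ below $(R,f)$ is $x$-stable, and its block covers a
$C_G(R_1)$-orbit of blocks of $C_E(R_1)$. Hence some $q$-element $y$ induces the
same automorphism on $R_1$ as $x$ and stabilises a subpair on $R_1$ for the block
of $E$ under $B$. Pass to $E/\oh p(E)$, and then to its central $p'$-extension
$\prod\bar L_i$. There the centraliser of $\bar R_1$ is the direct product of the
centralisers of its projections. So $y$, which normalises every $\bar L_i$,
stabilises a $\bar b_i$-subpair on each projection. By Theorem~C(b) it
centralises them all.
\end{proof}

\begin{proof}[Proof of Corollary B]
The ``if'' part is due to Watanabe \cite{Wa}. For the converse we may assume that
$p$ divides $|G|$. By Glauberman's lemma there is an $A$-stable maximal
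$B$-subpair $(D,e)$. Let $a\in A$ be a $q$-element, for some prime $q$. The group
$X=G\rtimes\langle a\rangle$ is $q$-solvable. Its blocks covering $B$ have
$q'$-degrees, because all characters of $B$ extend to $X$. By coprimeness,
$C_X(D)=C_G(D)C_{\langle a\rangle}(D)$. The canonical character of $e$ extends to
$C_G(D)\langle a\rangle$, so $e$ is covered by an $a$-stable block of $C_X(D)$.
Theorem~A shows that $a$ centralises $D$. Such elements $a$ generate $A$.
\end{proof}

\section{Alternating groups}

Here we prove Theorem~C when $L/Z(L)=\fA_n$. We may assume that $q$ divides
$|\Aut(L)|$, so that $n\ge q>250$.

The irreducible characters of $\fS_n$ are labelled by partitions, and the
faithful ones of a double cover by partitions with distinct parts. In the second
case, called the \emph{bar case}, hooks and cores are replaced by bars and bar
cores. Blocks of positive weight are determined by cores, where the prime is odd
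in the bar case, and a block of weight $w$ for a prime $\ell$ has the Sylow
$\ell$-subgroups of $\fS_{\ell w}$ as defect groups (see \cite{Ol}). In
particular, a label whose $q$-core has size at least $q$ gives characters of
degree divisible by $q$, and their constituents on $L$ also have this property.

\begin{lem}\label{lem:hook}
 Let $q>250$, and let $m>q$ be congruent modulo $q$ to some $m'$ with
 $1\le m'\le(q-1)/2$. Then to any partition $\mu$ one can add an $m$-hook so that
 the $q$-core of the result has size at least $q$. The same holds in the bar
 case.
\end{lem}

\begin{proof}
Represent $\mu$ by the set of beads $\{\mu_j-j\mid j\ge1\}$. In the bar case use
instead the parts of $\mu$ together with the negatives of the positive integers
which are not parts, and ignore the residue $0$ in what follows. For a residue
$i$ modulo $q$, let $g(i)$ be the least position congruent to $i$ which is vacant
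in the $q$-core of $\mu$. Call $i$ \emph{standard} if $0\le g(i)<q$; for the
empty partition all residues are standard. Up to an additive constant, the size
of the $q$-core is $\frac1{2q}\sum g(i)^2$. In the bar case it is
$\frac1{4q}\sum g(i)^2$, and $g(-i)=q-g(i)$.

Let $i$ be a residue, with $i\not\equiv0,m$ and $2i\not\equiv m$ in the bar case.
Counting beads in the classes of $i-m$ and $i$ shows that if $g(i)-g(i-m)<m$,
then there is a vacant position $x\equiv i$ with a bead at $x-m$. Moving this
bead to $x$ adds an $m$-hook. In the bar case we also move the bead at $-x$ to
$m-x$, and this adds an $m$-bar. In both cases the formulas above show that the
size of the $q$-core increases by
\begin{equation}\label{eq:core}
 q+g(i)-g(i-m).
\end{equation}

Suppose that the lemma fails. A core of size less than $q$ has at most
$2\sqrt{2q}$ non-standard residues, and adding $m$ to the first part changes at
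most four values of $g$. So $\mu$ has at most $2\sqrt{2q}+4$ non-standard
residues. There are at least $(q-1)/2>4\sqrt{2q}+9$ integers $i$ with $m'<i<q$.
For one of them, $i$ and $i-m'$ are standard and $2i\not\equiv m$. Then
$g(i)-g(i-m)=m'<m$, and \eqref{eq:core} exceeds $q$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:alt}
 Theorem C holds if $L/Z(L)$ is an alternating group.
\end{prop}

\begin{proof}
(a) Let $q\le n_0<2q$ with $n_0\equiv n\pmod q$. There is a partition of $n_0$
with all hook lengths less than $q$, and one with distinct parts less than $q/2$.
These are a $q$-core and a $q$-bar core. Add $n-n_0$ to the first part.

(b) The last assertion is clear. Let $w$ be the weight of a block covering $b$.
That block has $q'$-degrees. Suppose that a $q$-element of $\fS_n$ acts
non-trivially on a subgroup $R$ of a defect group. As $R$ moves at most $pw$
points, $pw>q$. If $w<p$, then the automiser of $R$ is a section of
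$C_{p-1}\wr\fS_w$. So $q$ divides $p-1$, or $w\ge\min(p,q)$.

We claim that $m=pw'$ satisfies the hypothesis of Lemma~\ref{lem:hook} for some
$w'\le w$. If $p<q/2$, take the least $w'$ with $pw'>q$. If $q$ divides $p-1$,
take $w'=1$. Otherwise $w\ge(q+1)/2$, and one of $w'=(q\pm1)/2$ works, as the two
residues are non-zero and opposite. Apply Lemma~\ref{lem:hook} to a label of
weight $w-w'$ with the $p$-core of our block. The result labels a character in
the block of degree divisible by $q$, a contradiction.
\end{proof}

\section{Groups of Lie type and sporadic groups}

The sporadic groups, the Tits group and the groups with an exceptional Schur
multiplier have no prime divisors above $71$, and their outer automorphism groups
are $\{2,3\}$-groups. For them Theorem~C is trivial, except for $\Sz(8)$ with
$q=3$ dividing $|A|$. In that case $A$ fixes no non-trivial character of the
multiplier, so $b$ is a block of the simple group. We may therefore work in the
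following setting.

\begin{nota}
The group $L$ is a central quotient of $G=\bG^F$, where $\bG$ is simple and
simply connected of characteristic $r$, and $G$ is defined over $\FF_k$. The dual
group is $G^*$. We use $\eps=\pm1$ to distinguish untwisted and twisted forms of
types $A$ and $E_6$, and $\GL_w(-k)$ denotes the unitary group.
\end{nota}

By the Jordan decomposition of characters, the degree of a character in the
rational series $\cE(G,s)$ is divisible by
$|G^*:C_{G^*}(s)|_{r'}\,\psi(1)$, where $\psi$ is its unipotent label on
$C^\circ_{\bG^*}(s)^F$. Its central character corresponds to the coset
$s[G^*,G^*]$.

\begin{prop}\label{prop:central}
 Theorem C(a) holds for groups of Lie type.
\end{prop}

\begin{proof}
Suppose that all characters over $\nu\in\Irr(Z(G))$ have $q'$-degree. By
\cite{NT}, $G/Z(G)$ has abelian Sylow $q$-subgroups. So $q\ne r$, as
$\PSL_2(q^f)$ is excluded. Also $\nu\ne1$, by the It\^o--Michler theorem. The
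group $\SL_2(k)$ has faithful characters of degrees $k+1$ and $k-1$, so $\bG$ has
rank at least two.

Let $\pi$ be the set of primes dividing $|Z(G)|$, and let $t\in G^*$ be a
semisimple $\pi'$-element. An $F$-stable maximal torus containing $t$ has a
rational $\pi$-element $z$ in the coset belonging to $\nu$. Considering
$\cE(G,tz)$, we see that $t$ centralises a Sylow $q$-subgroup of $G^*$.

Let $T$ be a maximal torus of $G^*$ of order $(k^n-\eps^n)/(k-\eps)$ in type
$A_{n-1}$, of order $k^n+1$ in types $B_n$, $C_n$ and ${}^2D_n$, of order
$(k^{n-1}+1)(k+1)$ in type $D_n$, of order $k^6+\eps k^3+1$ in type $E_6$, and of
order $k^7+1$ in type $E_7$. The elements of $T$ whose order is a primitive prime
divisor, for the largest cyclotomic index occurring in $|T|$, have centraliser
$T$. Such primes exist and lie outside $\pi$. So $q\nmid|G^*:T|$. The order
formula now shows that $q$ is itself such a primitive prime divisor, and hence
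that $T$ is the centraliser of a Sylow $q$-subgroup. By the order formula and
Zsigmondy's theorem, some prime divides $|G|$ but not $r|T|$. It lies outside
$\pi$, since $|Z(G)|$ divides $|T|$. An element $t$ of this order gives a
contradiction.
\end{proof}

We turn to Theorem~C(b), and may assume that $L=G/\oh p(Z(G))$. We also write $b$
for the corresponding block of $G$. When we speak of characters of $b$, we mean
characters of $L$.

Let $A_0$ be the group of inner-diagonal automorphisms in $A$, and let $y\in A$
be a $q$-element. Then $y$ is the product of an inner-diagonal automorphism and a
field automorphism $\sigma$ of $q$-power order, which raises matrix entries to
some power $\kappa$ of $r$. For semisimple $u$, the element $u^y$ is
geometrically conjugate to $u^\kappa$. Since $A/A_0$ has a normal Sylow
$q$-subgroup, our hypothesis implies that
\begin{equation}\label{eq:orb}
 y\text{ stabilises every $A_0$-orbit on }\Irr(b).
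\end{equation}
In particular, $y$ stabilises every rational Lusztig series meeting $\Irr(b)$.

For $p\ne r$, call $y$ \emph{tame} if $\kappa$ has order prime to $q$ modulo $p$.
The last assertion of Theorem~C(b) holds if all $q$-elements centralise the Sylow
$p$-subgroup of the group of outer diagonal automorphisms. This can only fail in
type $A$, when $p$ divides $k-\eps$ and some $y$ is not tame.

We shall repeatedly use the following form of It\^o's theorem on solvable linear
groups \cite[Ch.~14]{Is}:
\begin{equation}\label{eq:ito}
 \begin{gathered}
 \text{if a $q$-element $y$ acts on a $p$-group $R$ and fixes $\chi\in\Irr(R)$,}\\
 \text{where $\chi(1)<q-1$, then }[R,y]\le\ker\chi.
 \end{gathered}
\end{equation}

\begin{lem}\label{lem:def}
 If $p=r$, then $q$ does not divide $|A|$.
\end{lem}

\begin{proof}
The block $b$ consists of all characters over some $\nu\in\Irr(Z(G))$, except
possibly the Steinberg character. So $q\nmid|L|$, by
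Proposition~\ref{prop:central}, and if $y\ne1$ then $\sigma\ne1$. The group $A_0$
fixes all irreducible Brauer characters, so by \eqref{eq:orb} $y$ fixes those in
$b$. But $b$ contains a non-trivial simple module with $r$-restricted highest
weight, and $\sigma$ moves this module by Steinberg's tensor product theorem.
\end{proof}

From now on $p\ne r$.

\begin{lem}\label{lem:small}
 Theorem C(b) holds if $q\nmid|L|$. It also holds if $q>250$ and $\bG$ is
 exceptional or has a natural module of dimension less than $q-1$.
\end{lem}

\begin{proof}
In all these cases $q$ does not divide the order of the Weyl group $W$. The space
spanned by $\Irr(b)$ has a basis, permuted by $A$, which is indexed by the
classes of subsections together with their irreducible Brauer characters. By
\eqref{eq:orb}, $y$ fixes all $A_0$-invariant elements of this space. So if $u$
has order $p$ and lies in a defect group, then $u^y$ is $A_0$-conjugate to $u$.
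Thus $u$ is conjugate to $u^\kappa$ in the adjoint algebraic group. As $W$
controls fusion in a maximal torus, $y$ is tame. We show that $y$ centralises
every $p$-subgroup $R$ which it normalises.

Suppose that $q\nmid|L|$. After conjugation we have $y=\sigma$. Its centraliser
in $G$ is the group of the same type over $\FF_{k_0}$, where $k$ is a $q^a$th
power of $k_0$ and $k_0$ has $q'$-order modulo $p$. Then $k^d\pm1$ and
$k_0^d\pm1$ have the same $p$-part for all $d$. So $y$ centralises a Sylow
$p$-subgroup of $L$. By coprime action it centralises every $y$-invariant
$p$-subgroup.

In the other cases, the natural or the adjoint module of $\bG$ has dimension less
than $q-1$. Lift $R$ to $G$ and consider the irreducible constituents of this
module for $R$, as ordinary characters. They are permuted by $y$ up to the Galois
automorphism $\zeta\mapsto\zeta^\kappa$, which has order prime to $q$ on $p$-power
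roots of unity. So a generator of $\langle y\rangle$ permutes them. There are
fewer than $q$ of them, so it fixes each one, and \eqref{eq:ito} applies.
\end{proof}

It remains to treat classical groups with a natural module of dimension
$n\ge q-1$, where $q>250$. We need two sources of degrees divisible by $q$.

\begin{lem}\label{lem:unip}
 If $w\ge q$ and $\pm K$ is a prime power, then $\GL_w(K)$ has a unipotent
 character of degree divisible by $q$.
\end{lem}

\begin{proof}
If $q$ divides $K$, take the Steinberg character. Otherwise let $d<w$ be the
order of $K$ modulo $q$. If $d=1$, then the unipotent degrees are congruent up to
sign to the degrees of $\fS_w$, and Proposition~\ref{prop:alt} applies. For
$d\ge2$, the hook formula shows that $\Phi_d(K)$ divides the degree labelled by
$(w-d+1,1^{d-1})$ if $d\nmid w$, by $(w-2,2)$ if $d\mid w$ and $d\ge3$, and by
$(w-3,2,1)$ if $d=2$ and $w$ is even.
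\end{proof}

\begin{lem}\label{lem:two}
 Let $X$ be a group $\SL$, $\SU$, $\Sp$ or $\Omega$ in odd characteristic
 different from $q$, with a natural module $V$ of dimension $n\ge q-1\ge250$. If
 $q$ divides $|X|$, then some $2$-element of $X$ centralises no Sylow
 $q$-subgroup.
\end{lem}

\begin{proof}
Let $\FF$ be the field of $V$. Let $\mu$ be the least dimension of $[V,x]$ for an
element $x$ of order $q$ in the full linear or isometry group. Let $Q$ be a Sylow
$q$-subgroup of $X$, and put $\rho=\dim C_V(Q)$. By the structure of $Q$, we have
$\rho\le\min(\mu,n-\mu)$. Moreover, an element centralising $Q$ has eigenvalues
of degree at most $\mu$ over $\FF$, and it decomposes $[V,Q]$ into summands of
dimension at least $\mu$, on each of which its eigenvalues form one orbit under
Galois conjugation and duality.

The group $X$ contains $\SL_m(\FF)$ for $m=\lfloor n/2\rfloor-1$, acting on $V$
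as a natural module, its dual and a trivial module. If $\mu<32$, take a
$2$-element of $\SL_m(\FF)$ with an eigenvalue of degree $32$. If $\mu\ge32$, put
$a=4\lceil(\rho+1)/8\rceil<\mu$. Take a $2$-element of $\SL_m(\FF)$ which has, on
$V$, the eigenvalue $-1$ with multiplicity $a$ and eigenvalues of order $4$ with
total multiplicity $a$. If it centralised $Q$, these eigenspaces would lie in
$C_V(Q)$. But $2a>\rho$.
\end{proof}

Let $\bG\le\wt\bG$ be a regular embedding to which field automorphisms extend,
with $\wt G=\GL_n(\eps k)$ in type $A$. We use the same letter for an element of
$\wt G^*$ and its image in $G^*$. We say that we are in the \emph{split case} if
$\bG$ has type $A$ and $p$ divides $k-\eps$.

\begin{lem}\label{lem:split}
 In the split case let $\tilde b$ be a block of $\wt G$ covering $b$, with
 semisimple label $s$. Then $\Irr(b)$ meets $\cE(G,st)$ for every $p$-element
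 $t\in C_{\wt G}(s)$ of determinant $1$. The eigenvalues of $s$ have multiplicity
 less than $q$, and less than $q-1$ if $p=2$. Moreover $y$ is tame.
\end{lem}

\begin{proof}
By \cite{FS82,Br}, $\tilde b$ is the union of the series $\cE(\wt G,st)$ over all
$p$-elements $t\in C_{\wt G}(s)$, and its defect groups are the Sylow
$p$-subgroups of $C_{\wt G}(s)$. If $\det t=1$, then these characters are trivial
on $\oh p(Z(G))$. This gives the first claim. The second follows from
Lemma~\ref{lem:unip}, and for $p=2$ from Lemma~\ref{lem:two}, or from the
Steinberg character if $q=r$.

Suppose that $y$ is not tame. Then $p>q$, so a Sylow $p$-subgroup of
$C_{\wt G}(s)$ lies in a torus which is a product of cyclic factors, each
irreducible on its support up to duality. We find a non-scalar $t$ as above whose
eigenvalues form at most three orbits under $\xi\mapsto\xi^{\eps k}$. If there
are three or more factors, take $t$ of order $p$ supported on two of them.
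Otherwise use that $b$ has non-central defect groups.

By \eqref{eq:orb}, the set of eigenvalues of $t$ is stable under
$\xi\mapsto z\xi^\kappa$ for some central $p$-element $z$ of $\wt G$. As
$\kappa\not\equiv1\pmod p$, after multiplying $t$ by a central element we may
take $z=1$. Since $\eps k\equiv1\pmod p$, the images of a non-trivial $p$-power
root of unity under the powers of $\xi\mapsto\xi^\kappa$ meet at least $q$ orbits
of $\xi\mapsto\xi^{\eps k}$. So $t$ is scalar, a contradiction.
\end{proof}

This settles the last assertion of Theorem~C(b) in all cases.

\begin{prop}\label{prop:odd}
 Theorem C(b) holds if $p$ is odd or $\bG$ has type $A$.
\end{prop}

\begin{proof}
Note that for $p=2$ we are in the split case. Let $y$ stabilise a $b$-subpair,
and lift this to a $y$-stable subpair $(R,f)$ of $G$. Choose a block $\tilde f$
of $C_{\wt G}(R)$ covering $f$. Then $(R,\tilde f)$ is a subpair for a block
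$\tilde b$ covering $b$. It is $y$-stable up to multiplication by a linear
character of $\wt G/G$.

\smallskip\noindent\emph{Step 1: a Levi subgroup.}
Let $V$ be the natural module over $\overline\FF_r$. The non-trivial irreducible
constituents of $V$ for $R$ are permuted by the Galois automorphisms
$\zeta\mapsto\zeta^\gamma$, where $\gamma$ runs through $\langle\eps k\rangle$ in
type $A$ and through $\langle k,-1\rangle$ otherwise. Let $Y_1,\dots,Y_l$ be the
sums of the homogeneous components belonging to the orbits. Fix a constituent
$\chi$ of $Y_j$ and a root of unity $\zeta$ of order $p$. Let $u_j$ act as
$\zeta^\gamma$ on the $\chi^\gamma$-component, and trivially outside $Y_j$. This
is well defined, as the field of values of $\chi$ contains the $p$th roots of
unity. The element $u_j$ is $F$-stable and preserves the form, so we may regard
it as an element of order $p$ in $\wt G$. It is central in $C_{\wt G}(R)$.

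The groups $Z_j=\langle u_j\rangle$ are permuted by $y$ in the same way as the
$Y_j$. Put $Z=\prod Z_j$. Then $\wt\bM=C_{\wt\bG}(Z)$ is a Levi subgroup, and it
is $d$-split for $d$ the order of $k$ modulo $p$ when $p$ is odd. Up to isogeny
and central tori, $\wt M$ is the product of a classical group on $C_V(R)$ and of
groups $\GL_{m_j}(K)$ acting on the $Y_j$. Here $K=\pm k^e\equiv1\pmod p$ does
not depend on $j$. Let $(Z,c)$ be the subpair below $(RZ,\tilde f)$. Then $c$ is
$y$-stable up to a linear character of $\wt G/G$. Let $s\in\wt M^*$ be its
semisimple label. By \cite{BM}, $s$ is also the label of $\tilde b$. We write
$Y_j^*$ for the summand corresponding to $Y_j$ in the natural module of the dual
group.

\smallskip\noindent\emph{Step 2: characters of $b$.}
Assume that we are not in the split case. Since $K\equiv1\pmod p$, the
description of blocks in \cite{FS82,FS89,CE99} gives the following. For every
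$p$-element $t\in C_{\wt M^*}(s)$ supported on the $Y_j^*$, the block $c$
contains characters in $\cE(\wt M,st)$, with arbitrary unipotent labels on the
factors acting on the $Y_j^*$. Also, a defect group of $c$ acts on $Y_j$ through
a Levi subgroup of $\GL_{m_j}(K)$ dual to the centraliser of $s$ in that factor.

By \cite[Thm.~2.5]{CE99}, Lusztig induction from $\wt M$ maps the characters in
$\Irr(c)\cap\cE(\wt M,s)$ into the span of $\Irr(\tilde b)$. These characters
form a basic set of $c$ \cite[Thm.~14.4]{CE04}, and Lusztig induction commutes
with restriction to $p$-regular elements. So for every $\psi\in\Irr(c)$, the
$\tilde b$-component of $R_{\wt\bM}^{\wt\bG}(\psi)$ has the same non-zero degree
as $R_{\wt\bM}^{\wt\bG}(\psi)$. Hence
\begin{equation}\label{eq:series}
 \Irr(b)\text{ meets }\cE(G,st)\text{ for all such }t.
\end{equation}
In the split case this holds when $\det t=1$, by Lemma~\ref{lem:split}.

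The same considerations apply to $\langle u\rangle$ in place of $Z$, where $u$ is
a product of generators of some of the $Z_j$, all having the same non-trivial
eigenvalues. In that case there is a single factor $\GL_m(K)$. Choosing $t$
central of order $p$ in this factor, Lusztig induction preserves irreducibility
and unipotent labels on the series of $st$. By Lemma~\ref{lem:unip},
\begin{equation}\label{eq:mult}
 \text{the eigenvalues of $s$ in this factor $\GL_m(K)$ have multiplicity less
 than }q.
\end{equation}
In the split case \eqref{eq:mult} is part of Lemma~\ref{lem:split}.

The group $R$ lies in a defect group of $c$. So its irreducible constituents on
$V$ have degree less than $q$. These degrees are powers of $p$. Using
Lemma~\ref{lem:split} for $p=2$, we see that they are all less than $q-1$.

\smallskip\noindent\emph{Step 3: $y$ stabilises every $Y_j$.}
In type $A$, view $s$ in $\GL_n(\eps k)$. Otherwise lift its image in $G^*$ to a
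symplectic or orthogonal matrix over $\overline\FF_r$, so that $F(s)=\pm s$. The
eigenvalues of $s$ are permuted by $\xi\mapsto\xi^{\eps k}$ in type $A$, and
otherwise by inversion and by $\xi\mapsto\pm\xi^k$ with the appropriate sign.
Call the orbits \emph{classes}. Let $\Lambda$ be the cyclic group of scalars
which preserve the multiset of eigenvalues, taken from $Z(\wt G)$ in type $A$ and
from $\{\pm1\}$ otherwise.

By the invariance of $c$, there is a map $\tau\colon\xi\mapsto z\xi^\kappa$ which
preserves this multiset and carries the eigenvalues on each $Y_j^*$ to those on
$Y_{j'}^*$. Here $j\mapsto j'$ is the permutation induced by $y$ or by $y^{-1}$.
Both $\tau$ and $\Lambda$ permute the classes, and $\tau$ normalises $\Lambda$.

Suppose that $y$ moves $Y_1$, and let $\Delta$ be a class occurring on $Y_1^*$.
We claim that the $\tau$-orbit of $\Delta$ has length prime to $q$. We may assume
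that $\tau\Delta\ne\Delta$. Take $t$ acting as a scalar of order $p$ on one
primary component of $s$ of class $\Delta$ in the first factor, and on the
corresponding component of class $\tau\Delta$ in the factor with index $1'$. Let
it be trivial elsewhere. The two components have equal dimension, so we can
arrange that $\det t=1$. Since the orbit of $Y_1$ has at least $q$ members, the
eigenvalue $1$ of $t$ has multiplicity more than half the dimension.

By \eqref{eq:series} and \eqref{eq:orb}, the eigenvalues of $st$ are preserved by
some map $\xi\mapsto z'\xi^\kappa$. The $p$-part of $z'$ is trivial, by the last
remark. Looking at the eigenvalues with non-trivial $p$-part, we obtain
$$\{\tau\Delta,\tau^2\Delta\}=\{a\Delta,a\tau\Delta\}
  \quad\text{for some }a\in\Lambda.$$
The classes $\tau^i\Delta$ all have the same stabiliser in the cyclic group
$\Lambda$. So if $\tau\Delta=a\tau\Delta$, then $\tau^2\Delta=a\Delta=\Delta$.
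Otherwise $\tau\Delta=a\Delta$ and $a^\kappa\tau\Delta=\tau^2\Delta=a\tau\Delta$,
and then $\tau^i\Delta=a^i\Delta$ for all $i$. In this case it suffices to show
that the Sylow $q$-subgroup of $\Lambda$ fixes $\Delta$. If that subgroup is
non-trivial, then $\bG$ has type $A$ and $q\ne r$. The group $C_{G^*}(s)$ maps
onto $\Lambda$, and its subgroup $C_{G^*}(st)$ has $q'$-index by
\eqref{eq:series}. So the Sylow $q$-subgroup of $\Lambda$ stabilises
$\{\Delta,\tau\Delta\}$, and therefore fixes $\Delta$. This proves the claim.

The orbit of $Y_1$ has $q$-power length, so $\Delta$ occurs on $Y_j^*$ for all
$Y_j$ in this orbit. Replacing $u_j$ by a suitable power replaces the natural
module of $\GL_{m_j}(K)$ by any prescribed Frobenius conjugate or its dual. So we
can form $u$ as in Step~2, from these $Z_j$, in such a way that a fixed
$\xi\in\Delta$ has multiplicity at least $q$ in the factor $\GL_m(K)$. This
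contradicts \eqref{eq:mult}.

\smallskip\noindent\emph{Step 4: $y$ centralises every $Z_j$.}
In the split case $y$ raises $u_j$ to the power $\kappa$, and $y$ is tame, so the
claim holds. In the other cases suppose that $u_j^y=u_j^\gamma$, where $\gamma$
has order divisible by $q$ modulo $p$. Let $t$ be central of order $p$ in the
$j$th factor of $\wt M^*$. Then $y$ raises the corresponding linear character of
$\wt M\cap G$ to the power $\gamma^{\pm1}$. So it maps $\cE(G,st)$ to
$\cE(G,st^{\gamma^{\pm1}})$. By \eqref{eq:series} and \eqref{eq:orb} these series
coincide. Thus $C_{G^*}(s)$ induces on $\langle t\rangle$ a group of order
divisible by $q$.

If $q\ne r$, then $q$ divides all degrees in $\cE(G,st)$, contrary to
\eqref{eq:series}. Let $q=r$. Non-trivial unipotent characters have degree
divisible by $r$, as $r>3$. So for $\psi\in\Irr(c)\cap\cE(\wt M,s)$, all
constituents of $R_{\wt\bM}^{\wt\bG}(\psi)$ have trivial unipotent label. Lusztig
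induction commutes with Jordan decomposition here \cite[Thm.~4.7.2]{GM}. A
unipotent character induced from a proper Levi subgroup contains the trivial
character at most once and does not have degree $\pm1$. Therefore
$C_{\wt\bG^*}(s)\le\wt\bM^*$, and $C^\circ_{\bG^*}(s)$ centralises $t$. Since the
component group of $C_{\bG^*}(s)$ has order prime to $r$, this is again a
contradiction.

\smallskip\noindent\emph{Step 5: conclusion.}
By Step~3, $y$ maps each irreducible constituent of $Y_j$ for the group $RZ$ to a
Galois conjugate. By Step~4, the Galois automorphism involved fixes the $p$th
roots of unity, so it has $p$-power order. As $y$ is a $q$-element, it fixes the
constituent. Now Step~2 and \eqref{eq:ito} show that $y$ centralises $R$.
\end{proof}

In the last case we adapt the argument of \cite{Na04}, using Ruhstorfer's proof
of the Alperin--McKay conjecture for $p=2$.

\begin{prop}\label{prop:even}
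 Theorem C(b) holds if $p=2$ and $\bG$ has type $B$, $C$ or $D$.
\end{prop}

\begin{proof}
Let $s$ be the label of $b$. It has odd order, so $C_{\bG^*}(s)$ is a Levi
subgroup, dual to some $\bM\le\bG$. By \cite[Thm.~21.14]{CE04} and
\cite[Thm.~7.7]{BDR}, the series $\cE(G,st)$, for the $2$-elements
$t\in C_{G^*}(s)$, together form one block, whose fusion system is that of $\bM^F$.
Those with $t\in[G^*,G^*]$ consist of characters of $L$.

If $q=r$, then Steinberg labels show that $\bM$ is a torus. Otherwise, by
Lemma~\ref{lem:two}, every simple factor of $C_{G^*}(s)$ has order prime to $q$
or has a natural module of dimension less than $q-1$. The same then holds for
$\bM^F$. Applying \eqref{eq:ito} to these modules, we see that a $q$-element of
$\bM^F$ centralises every $2$-subgroup which it normalises. So $b$ has
$q'$-automisers in $L$.

Put $X=L\rtimes\langle y\rangle$. As $\Out(L)$ has a normal Sylow $q$-subgroup,
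$y$ fixes all characters of $b$. Let $(P,e)$ be a maximal $b$-subpair, let
$\theta$ be the canonical character of $e$, and put $T=N_X(P,e)$. The blocks of
$X$ covering $b$ contain $|X:L|\,k_0(b)$ characters of height zero in total. By
\cite{Ru} and the Harris--Kn\"orr correspondence, the analogous equality holds
for $N_X(P)$ and the Brauer correspondent of $b$. This forces all height zero
characters of that correspondent to be $N_X(P)$-invariant. Thus the height zero
characters of $T\cap L$ over $e$ extend to $T$. Since $b$ has inertial index
prime to $q$, the degrees of all height zero characters of $T$ over $e$ have
$q$-part $\theta(1)_q$.

Let $e'$ be a block of $C_X(P)$ covering $e$, with canonical character $\theta'$.
Put $T'=N_X(P,e')$ and $I=T'/PC_X(P)$. By the structure of blocks with normal
defect group \cite[Thm.~6.14.1]{Li}, the degrees just considered include the
numbers $|T:T'|\,\theta'(1)\psi(1)$, where $\psi$ runs through the characters of
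a twisted group algebra of $(P/\Phi(P))\rtimes I$ with cocycle inflated from $I$.
So $|T:T'|$ and all $\psi(1)$ are prime to $q$. By
Proposition~\ref{prop:constr}, so is $|I|$. Therefore the $q$-elements of $T$
centralise $P$, and $X=LC_T(P)$.

Finally, let $y$ stabilise $(R,f)$, which we may take to lie below $(P,e)$. The
group $C_T(P)$ stabilises $(R,f)$ and centralises $R$. So $y$ acts on $R$ as an
element of $N_L(R,f)$, and hence trivially.
\end{proof}

\begin{proof}[Proof of Theorem C]
By the classification of finite simple groups and the remarks opening this
section, part~(a) follows from Propositions~\ref{prop:alt}
and~\ref{prop:central}. Part~(b) follows from Proposition~\ref{prop:alt},
Lemmas~\ref{lem:def}, \ref{lem:small} and~\ref{lem:split}, and
Propositions~\ref{prop:odd} and~\ref{prop:even}.
\end{proof}

\end{document}
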